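\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tw}{Tw}

\title[Mirror symmetry for orbifold log Calabi--Yau surfaces]{A short proof of homological mirror symmetry for orbifold log Calabi--Yau surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

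\begin{document}
\begin{abstract}
We give a simpler proof of Simeonov's theorem that an orbifold log Calabi--Yau surface at the large complex structure limit is mirror to a stabilization of the Hacking--Keating fibration of its minimal resolution, compatibly with the special McKay correspondence. The mirror curves are read directly from Koszul complexes: each generator gives a handle of the fiber, and each monomial gives an arc. This rule follows from the conductor sequence of the boundary. No earlier mirror symmetry theorem is assumed.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

\subsection{Main result}
Let $Y$ be a smooth rational projective surface, and let $D\in|-K_Y|$ be a nodal cycle of rational curves. Contract some disjoint chains of components of $D$ of self-intersection at most $-2$, and give the resulting surface $X$ its canonical orbifold structure. Simeonov \cite{Si} calls the pair $(\X,\D)$ so obtained an \emph{effective} log Calabi--Yau surface. He attaches to it an exact Lefschetz fibration $w_\X:W'\to\C$, recalled in Construction \ref{constr}. Our aim is a simpler proof of his main theorem.

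\begin{thm}[{\cite[Theorem 0.1]{Si}}]\label{main}
Let $(\X,\D)$ be effective, and suppose that $(Y,D)$ has the distinguished complex structure. Write $w_Y:W\to\C$ for the Hacking--Keating mirror of $(Y,D)$.
\begin{enumerate}
\item A sequence of Lefschetz stabilizations turns $w_Y$ into $w_\X$. In particular, the completed total spaces $W$ and $W'$ are symplectomorphic.
\item There is a commutative square of $A_\infty$ functors
\[\begin{tikzcd}
D^b(Y)\arrow[r,"\simeq"]\arrow[d,hook,"\Phi"']&\mathcal F(W,w_Y)\arrow[d,hook]\\
D^b(\X)\arrow[r,"\simeq"]&\mathcal F(W',w_\X)
\end{tikzcd}\]
whose rows are equivalences. Here $\Phi$ is the Ishii--Ueda functor, and the right arrow is the inclusion given by the stabilizations.
\end{enumerate}
\end{thm}

\subsection{Mirror symmetry for smooth and orbifold pairs}
Hacking and Keating \cite{HK} treated the case $\X=Y$. They restrict an exceptional collection to $D$ and match it with curves on a punctured torus, using the equivalence of \cite{LP1}.

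The proof in \cite{Si}, which is the only earlier proof of Theorem \ref{main} that we know, extends this strategy. It rests on mirror symmetry for stacky cycles \cite{LP2}, which is obtained from modules over an Auslander order by localization. Two separate computations then locate the curves. For points on the contracted chains, one determines a boundary version $\Phi^\partial$ of $\Phi$ by means of its adjoint, rewrites the answer in the generators of \cite{LP2}, and performs surgery. For the exceptional sheaves of Ishii and Ueda, one passes through non-perfect sheaves on $\D$, a push--pull triangle, an $\mathrm{Ext}^2$ computation and a further surgery.

\subsection{Reading a curve from a complex}
At a point of type $\frac1r(1,l)$ the boundary is $\{uv=0\}$, and the mirror surface has one handle for each weight in $\Z/r$. Both kinds of objects just mentioned are Koszul complexes over $\C[u,v]/(uv)$. The first kind is the Koszul complex of a binomial $u^i-\lambda v^j$, and the second is that of a pair $(u,v^j)$. One rule gives the mirrors of both (Proposition \ref{rule}):
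\begin{quote}
Cross the handle of weight $a$ once for each generator of weight $a$. For each monomial $u^c$ or $v^c$ in the differential, move $c$ handles along on the corresponding side.
\end{quote}
The reason is that restricting a complex to the node and to its two branches corresponds to cutting a curve into handle cores and arcs. The conductor sequence shows that this restriction loses no morphisms.

The rule replaces both computations, and its proof supplies all the mirror symmetry for $\D$ that is needed. We use no Auslander orders, localizations, non-perfect sheaves on $\D$ or adjoints of $\Phi^\partial$. The mirror theorems of \cite{HK,LP1,LP2} are not assumed, nor is any result of \cite{Si}. The intersection numbers needed for stabilization all come from one fact, that a certain rectangle contains no nonzero lattice point.

The outside inputs are the special McKay correspondence (Theorem \ref{IU}), the exceptional collection on a weighted projective line \cite{GL}, the description of Fukaya categories of surfaces by arcs (Theorem \ref{arcs}), and Picard--Lefschetz theory \cite{Se,GP}. The original proof also depends on each of these.

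\subsubsection{Example}
For $\frac15(1,3)$, the two Ishii--Ueda sheaves are cut out by $(u,v^2)$ and $(u,v)$. Their Koszul generators have weights $4,0,0,1$ and $4,0,2,3$. These lists are the handles crossed by the two curves in \cite[Figure 1]{Si}.

\subsubsection{Sources of the ideas}
The passage to a directed category on the boundary is taken from \cite{HK}. From \cite{Si} we keep the fibration and its destabilizing arcs, the functor $\Phi^\partial$ with the duality argument for its full faithfulness, and the concluding use of twists and local systems.

Describing complexes on a nodal curve through the normalization goes back to Burban and Drozd \cite{BD1,BD2}. We use the gluing formalism of Kuznetsov and Lunts \cite{KL}; see also \cite{STZ}. Our generating arcs are a variant of those in \cite{LP2}. Similar rules for drawing complexes as curves are used in Heegaard Floer theory \cite{HRW,KWZ}.

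\subsection{Organization}
Section \ref{s:B} collects the facts about $D^b(\X)$, and Section \ref{s:bdry} proves the rule. Sections \ref{s:torus} and \ref{s:nonspecial} apply it to the two kinds of Koszul complexes. The two parts of Theorem \ref{main} are proved in Sections \ref{s:stab} and \ref{s:hms}. The lattice argument is in the appendix.

\section{The mirror theorem at the large complex structure limit}
We work over $\C$. Functors are derived, derived categories carry their dg enhancements, and $\Tw$ denotes twisted complexes. Both $D\subset Y$ and $\D\subset\X$ are denoted by $\iota$.

\subsection{The derived category of the orbifold}\label{s:B}

\subsubsection{Cyclic quotient points}
Index the components $\D_m$ and nodes $q_m$ of $\D$ cyclically; there may be just one of each. \'Etale locally at $q_m$, the stack $\X$ is $[\C^2/\mu_r]$ with coordinates $u,v$ of weights $1,l$. The $u$-axis belongs to $\D_m$ and the $v$-axis to $\D_{m+1}$. An ordinary node has $(r,l)=(1,0)$. We omit the index $m$ when a node is fixed. Put $R=\C[u,v]/(uv)$, and let $\rho_a$ be the character of weight $a\in\Z/r$.

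Expand $r/l=[b_1,\dots,b_n]$ as a Hirzebruch--Jung continued fraction, with $n=0$ if $r=1$. Define vectors $w_t=(i_t,j_t)$ by
\[w_0=(r,0),\qquad w_1=(l,1),\qquad w_{t+1}=b_tw_t-w_{t-1}.\]
Then $r=i_0>\dots>i_n=1>i_{n+1}=0$, $\ 0=j_0<\dots<j_{n+1}=r$, and $i_t\equiv lj_t \pmod r$. The local minimal resolution has toric charts with coordinates
\begin{equation}\label{charts}
\xi_t=u^{i_t}/v^{j_t},\qquad \eta_t=v^{j_{t+1}}/u^{i_{t+1}}\qquad(0\le t\le n).
\end{equation}
In these charts $D=\{\xi_t\eta_t=0\}$, and for $t\ge1$ the exceptional curve $E_t$ is $\{\eta_t=0\}$.

The distinguished complex structure enters only through the following property \cite[Section 2.2]{HK}. There are smooth points $p_s$ of $D$, one on each component $D_s$, such that every line bundle $\cL$ on $Y$ satisfies
\begin{equation}\label{period}
\iota^*\cL\cong\cO_D\Big(\sum_s(\cL\cdot D_s)\,p_s\Big).
\end{equation}
Fix a full exceptional collection of line bundles $\cL_1,\dots,\cL_k$ on $Y$, as in \cite{HK}.

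\subsubsection{The special McKay correspondence}
Let $\mathcal Z=(Y\times_X\X)_{\mathrm{red}}$, with projections $f$ to $Y$ and $g$ to $\X$, and set $\Phi=g_*f^*$. The weights $i_t$ are called \emph{special}. Any other weight has a representative $d$ with $i_t<d<i_{t-1}$ for a unique $t\in\{1,\dots,n\}$. It determines a sheaf supported at the node,
\[N_d=\C[u,v]/(u,v^{j_t})\otimes\rho_{d-(j_t-1)l}.\]

\begin{thm}[Ishii--Ueda, Wunram]\label{IU}
The functor $\Phi$ is fully faithful. The sheaves $N_d$, listed node by node with $d$ increasing and followed by $\Phi\cL_1,\dots,\Phi\cL_k$, form a full exceptional collection on $\X$. Moreover $\Phi\cO_Y=\cO_\X$. In the local model, $\Phi$ sends the line bundle of degree $-1$ on $E_t$ and degree $0$ on the other exceptional curves to $\cO\otimes\rho_{i_t}$.
\end{thm}
See \cite[Proposition 1.1, Sections 2--3, Proposition 8.1]{IU}, and \cite[Section 3.1]{GR} for the values on line bundles.

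\subsubsection{Passing to the boundary}
Given objects $F_1,\dots,F_h$ of an $A_\infty$ category, the \emph{directed category} $(F_1,\dots,F_h)^\to$ keeps the morphisms $F_i\to F_j$ for $i<j$ and the multiples of the identities. Up to quasi-isomorphism, it is unchanged by fully faithful functors and by replacing objects with isomorphic ones \cite[Section 5n]{Se}. These identifications respect subcollections.

\begin{prop}[{cf.\ \cite{HK}}]\label{directed}
For a full exceptional collection $F_1,\dots,F_h$ on $\X$, restriction gives $D^b(\X)\simeq\Tw(\iota^*F_1,\dots,\iota^*F_h)^\to$. The same holds on $Y$.
\end{prop}
\begin{proof}
We have $D^b(\X)\simeq\Tw(F_1,\dots,F_h)^\to$. Since $\cO(-\D)=\omega_\X$, the fiber of $\hom(F_i,F_j)\to\hom(\iota^*F_i,\iota^*F_j)$ is $\hom(F_i,F_j\otimes\omega_\X)$. This is Serre dual to $\hom(F_j,F_i)$, so it is acyclic for $i<j$.
\end{proof}

\subsection{Complexes on the stacky cycle and curves on its mirror}\label{s:bdry}

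\subsubsection{The conductor sequence}
Let $\pi:\tilde\D=\coprod\tilde\D_m\to\D$ be the normalization. Let $Q=\coprod B\mu_r$ be the reduced union of the nodes, and let $\tilde Q=Q\sqcup Q$ be its preimage. Define $\mathcal G$ to be the category of twisted complexes of objects $P\in\Perf\tilde\D$ and $V\in\Perf Q$. Objects of the same kind have their usual morphisms, and
\[\hom(P,V)=\hom_{\tilde Q}(P|_{\tilde Q},\pi^*V),\qquad \hom(V,P)=0.\]
For $F\in\Perf\D$, the identity of $F|_{\tilde Q}$ defines a two-term complex
\[\Pi F=[\pi^*F\to F|_Q]\in\mathcal G.\]

\begin{prop}\label{conductor}
The functor $\Pi:\Perf\D\to\mathcal G$ is fully faithful.
\end{prop}
\begin{proof}
By definition, $\hom(\Pi F,\Pi F')$ is the fiber of the difference of restrictions
\[\hom(\pi^*F,\pi^*F')\oplus\hom(F|_Q,F'|_Q)\to\hom(F|_{\tilde Q},F'|_{\tilde Q}).\]
Tensor the exact sequence $0\to\cO_\D\to\pi_*\cO_{\tilde\D}\oplus\cO_Q\to\pi_*\cO_{\tilde Q}\to0$ with $F^\vee\otimes F'$ and take derived sections. This shows that $\hom(F,F')$ maps quasi-isomorphically to that fiber.
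\end{proof}

\subsubsection{The mirror surface}
Take an oriented annulus $C_m=[0,1]\times S^1$ for each component $\D_m$. For the node $q_m$, call the right boundary of $C_m$ the \emph{$u$-side} and the left boundary of $C_{m+1}$ the \emph{$v$-side}. Mark $r$ short intervals, the \emph{feet}, on each side. Number their \emph{positions} $\alpha\in\Z/r$ along the boundary orientation, which we call \emph{forward}. The foot in position $\alpha$ has \emph{weight} $\alpha$ on the $u$-side and weight $\alpha l$ on the $v$-side. The boundary interval just before it is \emph{gap $\alpha$}.

Join the two feet of weight $a$ by a handle $H_a$, respecting orientations, and let $S_a$ be its cocore. Doing this at every node gives a surface $\Sigma$. We grade it by the horizontal line field, which runs across the annuli and along the handles. This is the surface of \cite{LP2}. In the notation of \cite{Si}, $\Sigma=\Sigma^0$ and $H_a=H^-_{m,-a}$. The \emph{longitude} $V_0$ runs straight across each annulus and through each handle $H_0$.

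Put a stop on $\partial\Sigma$ just after each endpoint of each cocore. Let $\mathcal W$ be the category of twisted complexes over the resulting partially wrapped Fukaya category. It contains the Fukaya category of closed exact graded curves with rank one local systems as a full subcategory. A homologically nontrivial embedded circle is isotopic, in the completion, to an exact one, which is unique up to Hamiltonian isotopy. We therefore specify such circles only up to isotopy.

A \emph{chord} is a nonconstant forward path in $\partial\Sigma$ that avoids the stops. Chords form a basis of the morphisms between disjoint arcs. We use two standard facts, valid for graded surfaces with stops; see \cite{Au}, \cite[Sections 3 and 4.1]{HKK}, and the account in \cite{AS}.

\begin{thm}[Auroux, Haiden--Katzarkov--Kontsevich]\label{arcs}\leavevmode
\begin{enumerate}
\item Disjoint arcs that cut the surface into discs, each with exactly one stop, generate $\mathcal W$. Their endomorphism algebra is formal. It is spanned by the identities and the chords, with concatenation as the product.
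\item Take a linear or cyclic sequence of graded arcs, any two equal or disjoint, joined end to end by degree zero chords of alternating directions. Suppose their concatenation is homotopic to an embedded arc or to a homologically nontrivial embedded circle. Then the two-term complex formed from the arcs and any nonzero multiples of these chords is isomorphic to that curve, with some grading and rank one local system.
\end{enumerate}
\end{thm}

\subsubsection{Matching the generators}
\begin{prop}\label{match}
There is an equivalence $\mathcal G\simeq\mathcal W$ that sends each character $\rho_a\in\Perf Q$ to the cocore $S_a$.
\end{prop}
\begin{proof}
The curve $\tilde\D_m$ is a weighted projective line. Its points $q,q'$ over $q_m,q_{m-1}$ have orders $r,r'$, say. Let $x,y$ be the canonical sections of $\cO(q),\cO(q')$. Put $\cP(\alpha,\beta)=\cO(-\alpha q-\beta q')$, and identify $\cP(r,0)$ with $\cP(0,r')$. By \cite[Section 4]{GL}, the bundles in the two chains
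\[\cP(r,0)\xrightarrow{x}\cdots\xrightarrow{x}\cP(0,0),\qquad
\cP(0,r')\xrightarrow{y}\cdots\xrightarrow{y}\cP(0,0)\]
form a full strong exceptional collection, and the paths form a basis of its morphisms. These bundles, for all $m$, together with the characters of the nodes, generate $\mathcal G$. The only further basis morphisms are the evaluations $\mathrm{ev}_q,\mathrm{ev}_{q'}$ from each bundle to its two fibers. We can scale them so that
\[\mathrm{ev}_q\,y=\mathrm{ev}_q,\qquad \mathrm{ev}_{q'}\,x=\mathrm{ev}_{q'},\qquad \mathrm{ev}_q\,x=\mathrm{ev}_{q'}\,y=0.\]
All these morphisms have degree zero, so their algebra is formal.

In $C_m$, let $P(0,0)$ be the arc parallel to $V_0$ that joins the two gaps $0$. Obtain $P(\alpha,\beta)$ by dragging its right end forward by $\alpha$ gaps and its left end forward by $\beta$ gaps. Then $P(r,0)=P(0,r')$. The $r+r'$ arcs indexed by the two chains are disjoint, and there is exactly one foot between neighbouring arcs. Together with the cocores, they cut $\Sigma$ into discs. Each disc contains one half of a handle, and hence one stop.

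The left gap $0$ contains ends of $P(r,0),\dots,P(0,0)$, in this order, and the chords between them correspond to the powers of $x$. The right gap $0$ gives the powers of $y$ in the same way. Every other gap contains a single end. Finally, each end has exactly one chord to a cocore, namely that of the next foot. The weight of this foot is the weight of the corresponding fiber of $\cP(\alpha,\beta)$, so these chords correspond to the evaluations. Concatenation gives precisely the relations above.

Grade the arcs $P(\alpha,\beta)$ as graphs over $[0,1]$, so that the chords between them have degree zero. A half-turn of a handle exchanges the ends of its cocore and preserves the line field. Hence one grading of the cocore puts the chords to both its ends in degree zero. The two graded algebras agree, and Theorem \ref{arcs}(1) applies.
\end{proof}

Propositions \ref{conductor} and \ref{match} give a fully faithful functor
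\[\varphi:\Perf\D\longrightarrow\mathcal W.\]

\subsubsection{The rule}
\begin{defn}
A \emph{monomial cycle} at a node is a finite complex $K$ of free equivariant $R$-modules, with a homogeneous basis, whose differential is a sum of \emph{arrows}
\[e'\mapsto\lambda z^ce\qquad(z\in\{u,v\},\quad 0<c<r,\quad \lambda\in\C^\times).\]
We require that every basis vector lie on exactly one $u$-arrow and one $v$-arrow, and that the arrows form a connected graph.

Its curve $\gamma_K$ has one copy of the core of $H_a$ for each basis vector of weight $a$. For each arrow as above it has a \emph{turn}: an arc in the annulus, near the $z$-side, that runs $c$ positions forward from the core of $e$ to the core of $e'$.
\end{defn}

On either branch, $K$ splits into two-term complexes with differential $\lambda z^c$. It is therefore acyclic away from the node and defines an object of $\Perf\D$.

\begin{prop}\label{rule}
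The functor $\varphi$ takes the following values, each with some grading and rank one local system.
\begin{enumerate}
\item $\cO_\D$ goes to $V_0$.
\item The skyscraper at a smooth point of $\D$ on $\D_m$ goes to the central circle of $C_m$.
\item A monomial cycle $K$ goes to $\gamma_K$, provided this curve is homologically nontrivial and its cores and turns can be drawn without crossings.
\end{enumerate}
\end{prop}
\begin{proof}
In each case we show that $\Pi$ produces a complex to which Theorem \ref{arcs}(2) applies.

(1) The complex $\Pi\cO_\D$ joins the arcs $P(0,0)$ to the cocores $S_0$ on both sides. The concatenation is $V_0$.

(2) The skyscraper restricts to zero on $Q$, and is resolved by $x^r-\lambda y^{r'}:\cP(r,0)\to\cP(0,0)$ with $\lambda\ne0$. The two arcs, joined at both ends, form the central circle.

(3) The restriction $K|_Q$ has zero differential, so it is a sum of shifted cocores, one for each basis vector. The complex $\pi^*K$ has one summand for each arrow. Consider a $u$-arrow whose turn runs from position $\alpha\in[0,r)$ to $\alpha+c$; the $v$-arrows are symmetric. Its summand is a shift of the sheaf $\cP(\alpha,0)/\cP(\alpha+c,0)$.

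We claim that this sheaf is the arc $U$ obtained by sliding the ends of the turn back into gaps $\alpha$ and $\alpha+c$. If $\alpha+c\le r$, then $U$ is the concatenation of $x^c:P(\alpha+c,0)\to P(\alpha,0)$, as required. Otherwise $U$ is the concatenation of
\[P(\alpha,0)\xleftarrow{\,x^{r-\alpha}\,}P(r,0)\xrightarrow{\,y^{r'}\,}P(0,0)\xleftarrow{\,x^{\alpha+c-r}\,}P(\alpha+c-r,0).\]
The corresponding complex of bundles is acyclic away from $q$. Near $q$ we can cancel the invertible map $y^{r'}$, which leaves a unit times $x^c$, mapping into $\cP(\alpha,0)$. This proves the claim.

The differential of $\Pi K$ comes from the identity of $K|_{\tilde Q}$. On the summand of an arrow $e'\mapsto\lambda z^ce$, it thus has exactly two nonzero components, with targets the cocores of $e$ and $e'$. These cocores are distinct because $0<c<r$. There is a single chord from $U$ to each of them, one from each end, so the components are nonzero multiples of these chords. Finally, following a chord to $S_a$, crossing $S_a$, and following a chord backwards on the other side is homotopic to running through $H_a$. The concatenation of all the arcs is therefore $\gamma_K$.
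\end{proof}

\subsection{The special torus and the sheaves from the resolution}\label{s:torus}

\subsubsection{The meridians}
Let $T\subset\Sigma$ be the union of the annuli and the handles of special weight. Going forward, the special feet have weights $0,i_n,\dots,i_1$ on the $u$-side. On the $v$-side they are in positions $0<j_1<\dots<j_n$, with weights $0,i_1,\dots,i_n$. The two sides are oppositely oriented, so the special handles are parallel. Thus $T$ is a torus with $n+1$ holes for each node of $\D$.

For $1\le t\le n$ and $\lambda\neq0$, consider the monomial cycle
\[K_t=\big[R\otimes\rho_{i_t}\xrightarrow{\,u^{i_t}-\lambda v^{j_t}\,}R\big].\]
Its curve uses the handles $H_0$ and $H_{i_t}$. Its $v$-turn passes the first $t$ holes and its $u$-turn passes the others. So $\gamma_{K_t}$ is a meridian of $T$ that leaves the first $t$ holes on the side of $C_m$.

For a component $D_s$ of $D$, put $M_s=\gamma_{K_t}$ if $D_s=E_t$. If instead $D_s$ is the strict transform of $\D_m$, let $M_s$ be the central circle of $C_m$. The curves $M_s$ are disjoint meridians, each meeting $V_0$ once. They occur in the cyclic order of the $D_s$, with one hole between neighbours. Hence $(T,V_0,\{M_s\})$ is the marked torus of \cite{HK}. By definition, $w_Y$ is the Lefschetz fibration with fiber $T$ and vanishing cycles
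\[\V_i=\prod_s\tau_{M_s}^{\cL_i\cdot D_s}(V_0),\qquad i=1,\dots,k,\]
where $\tau$ denotes the positive Dehn twist.

\subsubsection{The functor on the boundary}
\begin{prop}\label{boundary}
There is a fully faithful functor $\Phi^\partial:\Perf D\to\Perf\D$ with $\Phi^\partial\iota^*\cong\iota^*\Phi$. The composite $\varphi\Phi^\partial$ sends $\cO_D$ to $V_0$ and $\cO_{p_s}$ to $M_s$, with some gradings and rank one local systems.
\end{prop}
\begin{proof}
By \eqref{charts}, the equation $\xi_t\eta_t=u^{i_t-i_{t+1}}v^{j_{t+1}-j_t}$ of $D$ is divisible by $uv$ on $\mathcal Z$. So $f$ maps $g^{-1}\D$ into $D$. Define $\Phi^\partial$ by pulling back and pushing forward along $D\leftarrow g^{-1}\D\to\D$. As $\mathcal Z$ is integral, $g^{-1}\D$ is a Cartier divisor, and base change gives $\Phi^\partial\iota^*\cong\iota^*\Phi$. In particular $\Phi^\partial\cO_D=\cO_\D$.

If $D_s$ is not contracted, then $\Phi^\partial$ is the identity near $p_s$. Suppose instead that $p_s$ is the point $\xi_t=\lambda$ of $E_t$, and work in the local model. The closure $\Gamma$ of $\{\xi_t=\lambda\}$ meets $D$ only at $p_s$, transversally, so $\cO_{p_s}=\iota^*[\cO(-\Gamma)\to\cO]$. By Theorem \ref{IU}, $\Phi$ takes this arrow to a map of line bundles $\cO\otimes\rho_{i_t}\to\cO$. Since $\Phi$ is the identity away from the origin, the divisor of that map is $\{u^{i_t}=\lambda v^{j_t}\}$. Hence $\Phi^\partial\cO_{p_s}\cong K_t$. Proposition \ref{rule} now gives the stated curves.

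The objects $\cO_D,\cO_{p_s}$ generate all powers of an ample line bundle, so they split-generate $\Perf D$. Thus $\Phi^\partial$ preserves perfect complexes, and full faithfulness can be checked on these objects. By Serre duality, their Ext algebra has a basis consisting of the identities, maps $a_s:\cO_D\to\cO_{p_s}$ and $b_s:\cO_{p_s}\to\cO_D[1]$, the products $a_sb_s$, and a generator $\theta$ of $H^1(\cO_D)$. Each $b_sa_s$ is a nonzero multiple of $\theta$. The Floer cohomology algebra of $V_0,M_s$ has the same description, by their intersection numbers and Poincar\'e duality.

Some $D_s$ is not contracted. For this $s$, the images of $a_s$ and $b_s$ are nonzero, and hence so is the image of $\theta$. It follows that the images of $a_s$ and $b_s$, and then of $a_sb_s$, are nonzero for every $s$. So $\varphi\Phi^\partial$ takes a basis to a basis.
\end{proof}

\begin{rem}
The construction in \cite[Section 1.3]{Si} identifies $g^{-1}\D$ with $f^{-1}D$. These divisors can differ: for $\frac1r(1,1)$ they contain the exceptional curve with multiplicities $2$ and $r$. The proof above needs only the inclusion.
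\end{rem}

\subsection{The non-special sheaves on the boundary}\label{s:nonspecial}
Let $i_t<d<i_{t-1}$ and $a=d-(j_t-1)l$. Restricting the Koszul resolution of $N_d$ presents $\iota^*N_d$ as the monomial cycle
\[\begin{tikzcd}
R\otimes\rho_{a+i_t+1}\arrow[r,"-u"]\arrow[d,"v^{j_t}"']&R\otimes\rho_{a+i_t}\arrow[d,"v^{j_t}"]\\
R\otimes\rho_{a+1}\arrow[r,"u"]&R\otimes\rho_a .
\end{tikzcd}\]
Let $L_d$ be its curve. Since $a+i_t\equiv d+l$, its four cores and four turns are exactly those that define $L_{m,d}$ in \cite[Section 1.4]{Si}. Put
\[\Omega_d=\{d-yl:0\le y<j_t\}\subset\Z/r.\]
We now name feet by their weights. On the $v$-side, $\Omega_d$ is the run of consecutive feet that starts just after $d-i_t$ and ends at $d$. One $v$-turn of $L_d$ passes the gaps following the feet in $\Omega_d$. The other passes the gaps following the feet in $\Omega_d+1$.

\begin{prop}\label{Ld}
The curve $L_d$ is embedded, and $\varphi(\iota^*N_d)\cong L_d$ with some grading and rank one local system.
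\end{prop}
\begin{proof}
The $u$-turns pass different gaps, and so do the $v$-turns, by Proposition \ref{arith}(3). Since $i_t+1<r$, the four handles are distinct, except that $H_{a+1}$ is used twice when $i_t=1$. In that case one of its strands turns backward on the $u$-side and forward on the $v$-side, and the other does the opposite. Each strand therefore keeps to its own edge of the handle, and there are no crossings. Also $L_d$ meets $S_a$ once, so it is homologically nontrivial. Apply Proposition \ref{rule}(3).
\end{proof}

\subsection{The Lefschetz fibration and its destabilization}\label{s:stab}
\begin{constr}[{\cite[Section 1.5]{Si}}]\label{constr}
The exact Lefschetz fibration $w_\X:W'\to\C$ has fiber $\Sigma$. Its vanishing cycles are the $L_d$, listed node by node with $d$ increasing, followed by $\V_1,\dots,\V_k$.
\end{constr}

A \emph{stabilization} attaches a $1$-handle to the fiber and places at the start of the list a new vanishing cycle that crosses this handle once. It preserves the total space up to Weinstein deformation \cite{GP}. Conversely, suppose that a properly embedded arc meets the first vanishing cycle once, transversally, and misses the others. A neighbourhood of the arc is then such a handle. So cutting along the arc and deleting that cycle undoes a stabilization.

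\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $A_d$ be the arc on the $v$-side that cuts off the feet $\Omega_d$. Its ends are the midpoints of the gaps following $d-i_t$ and $d$. Lift a collar of the $v$-side to a half-plane, and draw the turns and the arcs $A_d$ as semicircles. Two semicircles cross exactly when their endpoints interleave. The collars for different nodes are disjoint and miss the central circles, so we may fix one node. Represent its weights in $\{1,\dots,r\}$.

Let $e\ge d$ be non-special. By Proposition \ref{arith}(1), the $v$-turns of $L_e$ pass the gap following $e$ once. Every other gap they pass follows a foot of weight greater than $e$. Since $0<d-i_t<d$, the arc $A_d$ meets $L_d$ once and misses $L_e$ for $e>d$. For the same reason, no end of $A_d$ lies strictly under $A_e$ for $e>d$. The arcs are therefore disjoint, once common endpoints are pushed apart.

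By Proposition \ref{arith}(2), no special foot lies under $A_d$. So $A_d$ misses $V_0$ and the $M_s$, and hence all the $\V_i$. We can thus destabilize along the arcs $A_d$ one at a time, in the order of Construction \ref{constr}.

The cuts divide $C_{m+1}$ into an annulus, which keeps all the special feet, and one disc directly under each $A_d$. If $A_e$ is nested strictly inside $A_d$, then $e\in\Omega_d\setminus\{d\}$. Proposition \ref{arith}(1) gives $e>d$, and then $d\notin\Omega_e$. So the disc directly under $A_d$ carries the foot $d$, and this accounts for all the non-special feet. After cutting, each non-special handle and its disc form a flap attached along a single interval. Retracting the flaps leaves $T$ with the cycles $\V_1,\dots,\V_k$, which is the fibration $w_Y$.
\end{proof}

The curves $V_0,M_s$ form a basis of $H_1(T;\Z)$, and each stabilization extends a basis by its new cycle. Therefore
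\begin{equation}\label{basis}
\text{the curves } V_0,\ M_s,\ L_d \text{ form a basis of } H_1(\Sigma;\Z).
\end{equation}

\subsection{The proof of the equivalence}\label{s:hms}
As in \cite{Si}, the Fukaya--Seidel category is $\Tw$ of the directed category of the vanishing cycles in the fiber. Each cycle carries the \emph{standard} structure: the nontrivial spin structure and the trivial local system. Its choice of grading does not affect the result. Holomorphic polygons in $\Sigma$ with boundary on the $\V_i$ stay in $T$ \cite[Lemma 7.5]{Se}. This gives the inclusion
\[\mathcal F(W,w_Y)=\Tw(\V_i)^\to\ \subset\ \Tw(L_d,\V_i)^\to=\mathcal F(W',w_\X)\]
in Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Tensoring with a rank one local system on $\Sigma$ is an autoequivalence of $\mathcal W$. By \eqref{basis}, its holonomies along $V_0,M_s,L_d$ can be prescribed independently. After composing $\varphi$ with such an autoequivalence, we may assume that the curves in Propositions \ref{boundary} and \ref{Ld} all carry the standard structure.

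Write $\mathbb T$ for spherical twists. On line bundles, $\mathbb T_{\cO_{p_s}}$ acts by tensoring with $\cO_D(p_s)$. On curves, $\mathbb T_{M_s}$ acts as $\tau_{M_s}$ \cite[Section 17j]{Se}. The fully faithful functor $\varphi\Phi^\partial$ commutes with twists and their inverses. So \eqref{period} gives
\[\varphi\iota^*\Phi\cL_i\cong\varphi\Phi^\partial\Big(\prod_s\mathbb T_{\cO_{p_s}}^{\cL_i\cdot D_s}\cO_D\Big)\cong\prod_s\tau_{M_s}^{\cL_i\cdot D_s}(V_0)=\V_i.\]
Thus $\varphi\iota^*$ sends the exceptional collection of Theorem \ref{IU} to the vanishing cycles of $w_\X$, in order. Proposition \ref{directed} now gives the rows of the diagram
\[\begin{tikzcd}
D^b(Y)\arrow[r,"\simeq"]\arrow[d,"\Phi"']&\Tw(\iota^*\cL_i)^\to\arrow[r,"\varphi\Phi^\partial","\simeq"']\arrow[d,"\Phi^\partial"]&\Tw(\V_i)^\to\arrow[d,hook]\\
D^b(\X)\arrow[r,"\simeq"]&\Tw(\iota^*N_d,\iota^*\Phi\cL_i)^\to\arrow[r,"\varphi","\simeq"']&\Tw(L_d,\V_i)^\to .
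\end{tikzcd}\]
The left square commutes because $\Phi^\partial\iota^*\cong\iota^*\Phi$, and the right square commutes by construction. The outer square is the required one. Its top row is the construction of \cite{HK}, applied to the boundary functor $\varphi\Phi^\partial$, which matches $\cO_D,\cO_{p_s}$ with $V_0,M_s$.
\end{proof}

\appendix
\section{The arithmetic of the weights}
Parts (1) and (2) below are close to \cite[Corollary 3.8, Lemma 3.9]{IU}, which are proved there using Wunram's expansions of integers.

\begin{prop}\label{arith}
Let $i_t<d<i_{t-1}$, and represent weights in $\{1,\dots,r\}$.
\begin{enumerate}
\item All elements of $\Omega_d\setminus\{d\}$ and of $\Omega_d+1$ are greater than $d$.
\item $\Omega_d$ contains no special weight.
\item $\Omega_d$ and $\Omega_d+1$ are disjoint.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Lambda=\{(x,y)\in\Z^2:x\equiv ly \bmod r\}$. The vectors $w_0,w_1$ are a basis of $\Lambda$, and by the recursion so is each pair $w_s,w_{s+1}$. The cones on these pairs fill the positive quadrant. Hence any nonzero point of $\Lambda$ in the quadrant is coordinatewise at least some $w_s$. But every $w_s$ has $i_s\ge i_{t-1}$ or $j_s\ge j_t$. So the rectangle
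\[B=[0,i_{t-1})\times[0,j_t)\]
meets $\Lambda$ only at the origin. Below, $0\le y,y'<j_t$.

(1) Suppose $d+\epsilon-yl\equiv h$, with $\epsilon\in\{0,1\}$ and $1\le h\le d$. Then $(d+\epsilon-h,y)\in\Lambda\cap B$, so $y=\epsilon=0$ and $h=d$.

(2) Suppose $d-yl\equiv i_s$. If $s\ge t$, then $(d-i_s,y)$ is a nonzero point of $\Lambda\cap B$. If $s<t$, then $y+j_s<2j_t$, so one of $(d,y+j_s)$ and $(d,y+j_s)-w_t$ is such a point. Both cases are impossible.

(3) Suppose $d-yl\equiv d+1-y'l$. Since $1+i_t\le d$, one of $(1,y'-y)$ and $(1,y'-y)+w_t$ is a nonzero point of $\Lambda\cap B$, which is impossible.
\end{proof}

\end{document}
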